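\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Vlasov-Poisson with specular reflection in non-convex domains]{Uniqueness and stability for the Vlasov-Poisson system with specular reflection in non-convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q83, 35A02, 35B35, 82D10}

\begin{abstract}
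We prove that bounded, compactly supported weak solutions of the Vlasov-Poisson system with specular reflection are unique in an arbitrary smooth domain, as long as the particles that graze the wall move away from it. This gives global well-posedness, for bounded compactly supported data of any size, outside convex obstacles that repel the particles. The proof carries the kinetic Wasserstein method of Iacobelli and Junn\'e \cite{IJ} across grazing reflections, by means of a weighted estimate for force fields based on velocity averaging. For short times it yields an almost Lipschitz stability estimate from $W_q$ to $W_p$ when $1/p>1/2+1/q$, a range that is optimal up to the endpoint.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{General overview}
In the absence of boundaries, uniqueness for the Vlasov-Poisson system needs no smoothness of the data. Robert \cite{Robert} proved it for bounded solutions with compact support, Loeper \cite{Loeper} for bounded densities through an estimate in the Wasserstein distance $W_2$, and Miot \cite{Miot} for some unbounded densities. Iacobelli \cite{Iac} sharpened Loeper's estimate by giving positions the weight $\sqrt{|\log\delta|}$ when the solutions are at distance $\delta$, an anisotropy that also appears in the work of Lazarovici and Pickl \cite{LP}. Iacobelli and Junn\'e \cite{IJ} extended this kinetic estimate to every $W_p$, $1<p<\infty$, by combining it with a bound on the difference of the force fields obtained by duality.

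Less is known when the particles are specularly reflected by a wall. Weak solutions exist in general smooth domains \cite{Weckler}; see \cite{FR} for their Lagrangian structure and \cite{Wu} for recent work on moments. Uniqueness was proved in the half-space by Guo \cite{Guo}, and in convex domains by Hwang, Vel\'azquez \cite{HV}, Hwang, Jung, Vel\'azquez \cite{HJV} and Cesbron, Iacobelli \cite{CI}; see \cite{MW} for the relativistic system. In this convex theory the field has a sign at the wall, the data are regular and constant near the grazing set, and a velocity lemma keeps the other trajectories away from that set.

Such a strategy is not available in a non-convex domain. Particles that start far from an obstacle may graze it later, and the flow is then only $1/2$-H\"older continuous, even without a field (compare \cite{KL}). Uniqueness in non-convex domains is known near Maxwellians when a Landau collision operator regularizes the solution \cite{DGO}. For the collisionless system it has remained open, to our knowledge, even for smooth data outside a ball.

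Here we prove uniqueness and stability in any smooth domain, provided that the tangencies which occur are diffractive, and we deduce global well-posedness outside convex repelling obstacles. The data are merely bounded and need not be flat at the grazing set of the obstacles. We follow the scheme of \cite{IJ}, in which the freedom to choose the order of the distance now becomes essential: with a wall, no estimate of Loeper's type holds from $W_p$ to $W_p$. Solutions whose particles glide along the wall are not covered.

\subsection{Definitions and main results}
Let $\X$ be $\T^d$ or $\R^d$, $d\ge2$, and let $\Omega\subset\X$ be a connected open set with nonempty compact $C^\infty$ boundary. If $\Omega$ is unbounded we take $d\ge3$. We write $\Omega=\{\xi>0\}$, where $\xi\in C_b^\infty(\X)$ equals the signed distance to $\partial\Omega$ wherever $|\xi|$ is small. We set $\nu:=\nabla\xi$ and, on the wall, $R_xv:=v-2(v\cdot\nu(x))\nu(x)$. Thus $\nu$ points into $\Omega$. Points of phase space are denoted by $z=(x,v)$, with $|z-z'|:=|x-x'|+|v-v'|$. On the torus, trajectories are compared through their lifts to $\R^d$.

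For $\sigma=\pm1$, the system reads
\begin{equation}\label{eq:VP}
\begin{gathered}
\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_vf=0,\qquad f(t,x,v)=f(t,x,R_xv)\ \text{ on }\partial\Omega,\\
E=-\nabla U,\qquad-\sigma\Delta U=\rho-\bar\rho,\qquad\rho:=\int_{\R^d}f\,dv .
\end{gathered}
\end{equation}
Given $h\in C^\infty(\partial\Omega)$, we impose on the wall either the Dirichlet condition $U=h$ or the Neumann condition $E\cdot\nu=h$. If $\Omega$ is unbounded, $U$ vanishes at infinity. The constant $\bar\rho$ is zero, except for the Neumann problem in a bounded domain, where it is fixed by solvability.

\begin{definition}
A \emph{bounded solution} on $[0,T]$ is a weakly continuous curve of probability densities $f(t)$ on $\Omega\times\R^d$ such that, for some $\Lambda\ge1$,
\begin{equation}\label{eq:size}
f\le\Lambda,\qquad\supp f(t)\subset\{|x|\le\Lambda,\ |v|\le\Lambda\},
\end{equation}
and such that
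\begin{equation}\label{eq:weak}
\Big[\int f\varphi\,dz\Big]_0^t=\int_0^t\!\!\int f\,(\partial_s+v\cdot\nabla_x+E\cdot\nabla_v)\varphi\,dz\,ds
\end{equation}
for all $\varphi\in C^1([0,T]\times\overline\Omega\times\R^d)$ with $\varphi(t,x,v)=\varphi(t,x,R_xv)$ on $\partial\Omega$.
\end{definition}

We use the following classical facts. One has $U=U_0+\sigma\int G(\cdot,y)\rho(y)\,dy$, where $U_0\in C_b^\infty(\overline\Omega)$ is fixed and the symmetric Green or Neumann function satisfies
\begin{equation}\label{eq:green}
|\nabla_x^jG(x,y)|\le C\big(1+|x-y|^{2-d-j}\big)\qquad\text{for }j=1,2,\text{ and for }j=0\text{ if }d\ge3 .
\end{equation}
For bounded $\rho$, the field is therefore bounded and log-Lipschitz, and it lies in $H^1_{\rm loc}(\overline\Omega)$ by elliptic regularity. We extend it to $\X$ by reflection and cut-off. Then, for some $L\ge2$,
\begin{equation}\label{eq:LL}
|E(t,x)-E(t,y)|\le L|\log\delta|\,\big(|x-y|+\delta\big)\qquad\text{for all }0<\delta\le1/2 .
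\end{equation}
Testing \eqref{eq:weak} with $U(t)-U(s)$ gives $\|E(t)-E(s)\|_{L^2(\Omega)}\le C|t-s|$. Together with \eqref{eq:LL}, this gives a modulus of continuity for $E$ in $(t,x)$ that is controlled by $\Lambda$.

We call \emph{admissible} any bounded, uniformly continuous field on $[0,T]\times\X$ that satisfies \eqref{eq:LL} and belongs to $L^\infty_tH^1_{\rm loc}(\overline\Omega)$. Its \emph{free trajectories} $\bar Z=(\bar X,\bar V)$ solve $\dot{\bar X}=\bar V$, $\dot{\bar V}=E(t,\bar X)$ and ignore the wall. They form a flow of measure-preserving homeomorphisms. Set
\[
\beta(x,v):=|\xi(x)|+(v\cdot\nu(x))^2,\qquad\kappa(t,x,v):=v\cdot\nabla^2\xi(x)v+E(t,x)\cdot\nu(x).
\]
Along a free trajectory, $a(t):=\xi(\bar X(t))$ satisfies $\beta=|a|+\dot a^2$ and $\ddot a=\kappa$.

\begin{definition}
The \emph{grazing set} is $\{\beta=0\}$. A bounded solution is \emph{diffractive} on $[0,T]$ if $\kappa(t,z)>0$ at every point $(t,z)$ of its support with $\beta(z)=0$.
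\end{definition}

The name comes from geometric optics. By compactness, after increasing $\Lambda$, a diffractive solution satisfies at all times
\begin{equation}\label{eq:H}
\kappa(t,z)\ge1/\Lambda\qquad\text{whenever }z\in\supp f(t)\text{ and }\beta(z)\le1/\Lambda .
\end{equation}
Unless otherwise stated, constants depend only on $\Omega,h,\Lambda,T$, the exponents, and the bounds and modulus of continuity of the field.

\medskip
\noindent{\bf (1) A weighted estimate for force fields along grazing trajectories.}
Condition \eqref{eq:H} makes the characteristics simple for a short time.

\begin{lemma}\label{lem:flow}
Let $E$ be admissible, and let $f(0)$ satisfy \eqref{eq:size} and \eqref{eq:H} at $t=0$. There is a constant $T_0\in(0,1]$, with $T/T_0$ an integer, with the following properties. Each $z\in\supp f(0)$ with $x\in\Omega$ generates a trajectory $Z(t,z)=(X,V)$ in $\overline\Omega\times\R^d$ that is reflected at most once on $[0,T_0]$. The map $Z(t,\cdot)$ preserves Lebesgue measure, and $f(t)=Z(t,\cdot)_\#f(0)$ is the only bounded, compactly supported solution of \eqref{eq:weak} with this field and this datum.
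\end{lemma}

We measure how close a trajectory comes to grazing by
\[
\alpha(z):=\min_{0\le t\le T_0}\beta(Z(t,z)).
\]
A reflection can amplify errors by the factor $\alpha^{-1/2}$. To absorb it, a bound on the spatial density of $\alpha^{-1/2}f$ would suffice. We have no such bound, since a log-Lipschitz force may focus trajectories in arbitrarily short times. We use instead the smoothing effect of integrating in time, in the form of an averaging lemma \cite{GLPS} with a rough force.

\begin{lemma}\label{lem:avg}
Let $\bar Z(t,z)$ be the free flow of an admissible field, equal to the identity at some time $t_0\in[0,T_0]$. Let $k\ge2$, and let $\Phi\in L^2((0,T_0)\times\X)$ have spatial frequencies in $\{k/2<|\omega|\le k\}$. Then, for all $t\le T_0$ and $R>0$,
\begin{equation}\label{eq:avg}
\int_{|v|\le R}\Big|\int_0^t\Phi(s,\bar X(s,z))\,ds\Big|^2dz\le C_R\,\frac{\log k}{k}\,\|\Phi\|_{L^2}^2 .
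\end{equation}
\end{lemma}

Nearly grazing trajectories fill a thin layer of phase space. A gain of almost half a derivative is what is needed to restrict a function to such a layer.

\begin{proposition}\label{prop:weight}
In the setting of Lemma \ref{lem:flow}, set $I[\Phi](z):=\int_0^{T_0}|\Phi(t,X(t,z))|\,dt$. For every $0<\theta<1$,
\begin{equation}\label{eq:weight}
\int\alpha^{-\theta}f(0)\,dz\le C,\qquad\int\alpha^{-\theta}\,I[\Phi]^2f(0)\,dz\le C\|\Phi\|^2_{L^2((0,T_0)\times\Omega)} .
\end{equation}
\end{proposition}

\noindent{\bf (2) Stability from $W_q$ to $W_p$, and uniqueness.}
Two particles should count as close when one has just been reflected and the other is about to be.

\begin{definition}
For $z=(x,v)$ and $z'=(x',v')$, let
\[
\dd(z,z'):=|x-x'|+\min\Big\{|v-v'|,\ \inf_{y\in\partial\Omega}\big(|x-y|+|x'-y|+|v-R_yv'|\big)\Big\}.
\]
We denote by $W_p$ and $\tW_p$ the infimum, over all couplings $\pi$ of two probability measures, of the $L^p(\pi)$-norm of $|z-z'|$ and of $\dd(z,z')$, respectively.
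\end{definition}

\begin{theorem}\label{thm:stab}
Let $f_1,f_2$ be bounded solutions on $[0,T]$ that satisfy \eqref{eq:size}, and \eqref{eq:H} at $t=0$. Let
\[
2<q<\infty,\qquad p\ge1,\qquad\frac1p>\frac12+\frac1q .
\]
There are $C,\delta_0>0$ such that, if $0<\delta\le\delta_0$ and $W_q(f_1(0),f_2(0))\le\delta$, then
\begin{equation}\label{eq:stab}
\tW_p(f_1(t),f_2(t))\le C\delta\sqrt{|\log\delta|}\,\exp\big(Ct\sqrt{|\log\delta|}\big),\qquad0\le t\le T_0 .
\end{equation}
If both solutions satisfy \eqref{eq:H} at all times, then with $\gamma:=8^{-T/T_0}$,
\begin{equation}\label{eq:holder}
W_1(f_1(t),f_2(t))\le C\,W_1(f_1(0),f_2(0))^\gamma,\qquad0\le t\le T .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:uniq}
A diffractive bounded solution on $[0,T]$ is the only bounded solution on $[0,T]$ with its initial datum.
\end{theorem}

The modulus in \eqref{eq:stab} has the same form as in \cite{Iac,IJ}. The cost of the wall is the gap between the exponents, and this cost is unavoidable.

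\begin{proposition}\label{prop:sharp}
Let $d\in\{2,3\}$, $\Omega=\{0<x_d<1/2\}\subset\T^d$, $\sigma=-1$, and $E\cdot\nu=1/2$ on $\partial\Omega$. Let $1\le p,q<\infty$ and fix a small $t>0$. For all small $\eps>0$ there are solutions $f_1,f_2$ on $[0,1]$, satisfying \eqref{eq:size} and \eqref{eq:H} with $\Lambda$ independent of $t$ and $\eps$, such that
\[
W_q(f_1(0),f_2(0))\le C\eps^{1+1/q},\qquad\tW_p(f_1(t),f_2(t))\ge c_t\,\eps^{1/2+1/p}.
\]
Hence \eqref{eq:stab} fails when $1/p<1/2+1/q$, and in particular when $p=q$.
\end{proposition}

\noindent{\bf (3) Global well-posedness in non-convex domains.}
The diffractive condition can be guaranteed in advance by the geometry and the boundary data.

\begin{theorem}\label{thm:global}
Let $d\in\{2,3\}$ and assume one of the following.
\begin{itemize}
\item[(N)] The Neumann condition holds, $\sigma=\pm1$, and $\partial\Omega=\Gamma_+\cup\Gamma_-$, where $\pm\nabla^2\xi\ge0$ and $\pm h>0$ on $\Gamma_\pm$.
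\item[(D)] The Dirichlet condition holds with $h=0$, $\sigma=-1$, and $\nabla^2\xi\ge0$ on $\Gamma_+:=\partial\Omega$. In this case $\Gamma_-:=\emptyset$.
\end{itemize}
Let $f_0$ be a bounded probability density whose support is compact in $\overline\Omega\times\R^d$ and contains no grazing point with $x\in\Gamma_-$. Then for every $T>0$ there is exactly one bounded solution on $[0,T]$ with datum $f_0$, and it is diffractive.
\end{theorem}

The case $\Gamma_-=\emptyset$ includes the complement of finitely many disjoint smooth convex bodies in $\R^3$, $\T^2$ or $\T^3$. There \emph{every} bounded, compactly supported datum is allowed. The case $\Gamma_-\ne\emptyset$ includes a convex container with convex obstacles, such as a spherical shell. The sign of $h$ on the container is the one used in \cite{HV,CI}.

\section{A weighted estimate via velocity averaging}

\subsection{Reflected trajectories}
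We first recall the trace theorem for the linear equation.

\begin{theorem}[Mischler \cite{Mischler}]\label{thm:trace}
Let $E$ be bounded and belong to $L^1(0,T;W^{1,1}_{\rm loc}(\overline\Omega))$. A bounded distributional solution $g$ of $\partial_tg+v\cdot\nabla_xg+E\cdot\nabla_vg=0$ in $(0,T)\times\Omega\times\R^d$ belongs to $C([0,T];L^1_{\rm loc})$, and has a bounded trace on the wall for which Green's formula holds. Moreover $g^2$ is a solution, and its trace is the square of the trace of $g$.
\end{theorem}

Suppose that $g$ is bounded, has compact support and satisfies \eqref{eq:weak}. By Green's formula its trace is invariant under $R_x$. So is the trace of $g^2$, and $\int g^2\,dz$ is therefore constant. This proves uniqueness for the linear problem with a given admissible field.

\begin{proof}[Proof of Lemma \ref{lem:flow}]
All velocities below are bounded by a constant. The map
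\begin{equation}\label{eq:Theta}
\Theta(x,v):=\big(x,\ v-(v\cdot\nu)\nu,\ |v\cdot\nu|\big)
\end{equation}
is unchanged by reflections and is Lipschitz in time along free trajectories. Moreover $\beta$ is a Lipschitz function of $\Theta$, and $|z'-z|\le C|\Theta(z')-\Theta(z)|+C\sqrt{\beta(z)}$.

Consider on $[0,T_0]$ the free trajectory starting from $z$, and any free trajectory obtained from it by one reflection. Along them, $\Theta$ stays within $CT_0$ of $\Theta(z)$. Choose $c_1>0$ small, and then $T_0$ small. By \eqref{eq:H} and the uniform continuity of $\kappa$, one of the following holds:
\begin{itemize}
\item[(i)] $\beta(z)\le2c_1$, and $\ddot a\ge1/(2\Lambda)$ along these trajectories;
\item[(ii)] $\beta(z)>2c_1$, and $\beta\ge c_1$ along them. If $a$ vanishes at some time, then $|\dot a|\ge\sqrt{c_1}-CT_0>0$ at all times.
\end{itemize}
In both cases the free trajectory from $z$ can leave $\overline\Omega$ only with $\dot a=-u<0$, and it meets the wall in this way at most once. If it does, we reflect it. Afterwards $\dot a>0$, so there is no other contact. This defines $Z$, which we take right-continuous. A tangential contact is not counted as a reflection.

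If a reflection occurs in case (i), convexity gives $|\dot a|\ge u$ along $Z$, so that $\alpha=u^2$. In case (ii) we have $\alpha\ge c_1$. Thus, whenever there is a reflection,
\begin{equation}\label{eq:alphau}
\alpha(z)\le u^2\le C\alpha(z).
\end{equation}

The Lebesgue measure of a set of free trajectories that cross the wall transversally is the flux measure $|v\cdot\nu|\,dt\,dS\,dv$ of their crossing points. To see this without differentiating the flow, integrate $\psi\,|v\cdot\nu|\,\one_{|\xi|\le s}/(2s)$ along the free flow, with $\psi(t,z)$ continuous and compactly supported in $\{v\cdot\nu\ne0\}$, and let $s\to0$. Reflection preserves the flux measure, and $Z(t,\cdot)$ is injective because trajectories can be traced backwards. Hence $Z(t,\cdot)$ preserves Lebesgue measure, and $Z(t,\cdot)_\#f(0)$ is bounded. It satisfies \eqref{eq:weak} by the chain rule, and uniqueness was shown above.
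\end{proof}

The kinetic weight of \cite{LP,Iac,IJ} shows that the free flow is almost Lipschitz. Take two free trajectories at distance at most $\delta\le1/2$ at time $t_0$, and set $\lambda:=\sqrt{L|\log\delta|}\ge1$. By \eqref{eq:LL}, the quantity $N:=\lambda|\bar X-\bar X'|+|\bar V-\bar V'|$ satisfies $|\dot N|\le\lambda N+\lambda^2\delta$. On $[0,T_0]$ we get
\begin{equation}\label{eq:almostlip}
|\bar Z-\bar Z'|\le2\lambda\delta e^{\lambda}\le C_\eta\,\delta^{1/(1+\eta)}\qquad\text{for every }\eta>0 .
\end{equation}

\subsection{Proof of the weighted estimate}
For the averaging lemma we use the commutator method of Jabin, Lin and Tadmor \cite{JLT}. We truncate the multiplier in the velocity frequency in order to handle the force.

\begin{proof}[Proof of Lemma \ref{lem:avg}]
Let $g_0\in L^2$ be supported in $\{|v|\le R\}$, with norm one, and let $g(t):=\bar Z(t,\cdot)_\#g_0$. Then $g$ has norm one at all times, has bounded support in $v$, and solves the Vlasov equation on $\X\times\R^d$. Set $\rho_g:=\int g\,dv$ and $A_k:=\{k/2<|\omega|\le k\}$. Since
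\[
\int g_0(z)\int_0^t\Phi(s,\bar X(s,z))\,ds\,dz=\int_0^t\!\!\int_\X\Phi\,\rho_g\,dx\,ds,
\]
it suffices to show that
\begin{equation}\label{eq:avgdual}
\int_0^{T_0}\!\!\int_{A_k}|\hat\rho_g(t,\omega)|^2\,d\omega\,dt\le C\frac{\log k}k .
\end{equation}
On the torus, integrals in $\omega$ are sums.

Let $\hat g(t,\omega,\zeta)$ be the unitary Fourier transform in $(x,v)$, so that $\partial_t\hat g=\omega\cdot\nabla_\zeta\hat g-i\zeta\cdot\widehat{Eg}$. Take a smooth $0\le\chi\le1$ that equals $1$ on the unit ball and vanishes outside the ball of radius $2$. Define the bounded, compactly supported multiplier
\[
m(\omega,\zeta):=\chi(\omega/k)\,\chi(\zeta/k)\,\frac{\omega\cdot\zeta}{k\langle\zeta\rangle},\qquad\langle\zeta\rangle:=\sqrt{1+|\zeta|^2}.
\]
Writing $\tilde g(t,x,\zeta)$ for the Fourier transform in $v$ only, we have
\begin{equation}\label{eq:comm}
\frac d{dt}\iint m|\hat g|^2=-\iint(\omega\cdot\nabla_\zeta m)|\hat g|^2-i\int\big\langle[m(D_x,\zeta),E\cdot\zeta]\tilde g,\tilde g\big\rangle_{L^2_x}\,d\zeta .
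\end{equation}
The operator $m(D_x,\zeta)$ vanishes for $|\zeta|>2k$. Otherwise it is the convolution on $\R^d$ with a kernel bounded by $k^d|\psi(ky)|$, for a fixed vector-valued Schwartz function $\psi$. By \eqref{eq:LL} with $\delta=1/k$, the commutator has norm at most
\[
2k\int_{\R^d}k^d|\psi(ky)|\,L\log k\,\big(|y|+1/k\big)\,dy\le C\log k .
\]
Next, $\omega\cdot\nabla_\zeta(\omega\cdot\zeta/\langle\zeta\rangle)\ge|\omega|^2\langle\zeta\rangle^{-3}$, and the term where the derivative falls on $\chi(\zeta/k)$ is bounded. Since $k\langle\zeta\rangle^{-3}\le1$ for $|\zeta|\ge k$, it follows that everywhere
\[
\omega\cdot\nabla_\zeta m\ge\tfrac k4\langle\zeta\rangle^{-3}\one_{A_k}(\omega)-C .
\]
Integrating \eqref{eq:comm} in time gives
\[
\int_0^{T_0}\!\!\int_{A_k}\int\langle\zeta\rangle^{-3}|\hat g|^2\,d\zeta\,d\omega\,dt\le C\frac{\log k}k .
\]
Finally, $\rho_g=\int g\varphi\,dv$ for a fixed cut-off $\varphi\in C_c^\infty(\R^d)$. By Parseval and Cauchy-Schwarz, $|\hat\rho_g|^2\le C\int\langle\zeta\rangle^{-3}|\hat g|^2d\zeta$, and \eqref{eq:avgdual} follows.
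\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:weight}]
Let $R$ bound the positions and velocities of the trajectories $Z$. For $t_0\in\{0,T_0\}$, let $\bar Z$ be the free flow starting at time $t_0$. Let $G_\eps=G_\eps^{t_0}$ be the closed set of points with $|x|,|v|\le R$ whose free trajectory satisfies
\[
\ddot a\ge1/(2\Lambda)\ \text{ on }[0,T_0],\qquad\min_{[0,T_0]}\beta\le\eps .
\]
Throughout, $\eps\le\eps_0$ for a small constant $\eps_0<\min\{c_1,T_0^2\}$. Fix $\eta>0$. For $k\in\{2,4,8,\dots\}$ set $r:=c_\eta k^{-1-\eta}$. By \eqref{eq:almostlip} we can choose $c_\eta$ so that free trajectories starting within distance $2r$ of each other stay within distance $1/k$.

First, we show that $G_\eps$ is thin. For every ball $B_r$ of phase space,
\begin{equation}\label{eq:thin}
|G_\eps\cap B_r|\le C\eps k^{1-2d}\le C\eps k^{1+2d\eta}|B_r| .
\end{equation}
We may assume that there is a point $z_*\in G_\eps\cap B_r$. Since $|\ddot a|\le C$, each trajectory from $G_\eps$ spends a time at least $\sqrt\eps$ in $\{\beta\le C\eps\}$. As the flow preserves measure,
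\[
\sqrt\eps\,|G_\eps\cap B_r|\le\int_0^{T_0}\big|\{\beta\le C\eps\}\cap B_{1/k}(\bar Z(t,z_*))\big|\,dt .
\]
The set on the right lies in the layer $|\xi(x)|\le C\eps$ and, for fixed $x$, in the slab $|v\cdot\nu(x)|\le C\sqrt\eps$. Its measure is thus at most $C\eps k^{2-2d}\min\{\sqrt\eps,1/k\}$. It is empty unless $|\dot a(t)|\le C\max\{\sqrt\eps,1/k\}$ on the trajectory of $z_*$. Because $\ddot a\ge1/(2\Lambda)$, such times have measure at most $C\max\{\sqrt\eps,1/k\}$. Multiplying the two bounds gives \eqref{eq:thin}. Taking $k=2$ and covering, we also get $|G_\eps|\le C\eps$.

Second, let $\Phi\in L^2((0,T_0)\times\X)$ and $P\Phi(z):=\int_0^{T_0}\Phi(s,\bar X(s,z))\,ds$. We show that
\begin{equation}\label{eq:trace}
\int_{G_\eps}|P\Phi|^2\,dz\le C\eps^{\theta}\|\Phi\|_{L^2}^2\qquad\text{for every }0<\theta<1 .
\end{equation}
Write $\Phi=\sum_k\Phi_k$, where $\Phi_k$ has frequencies in $A_k$ for $k\ge4$ and $\Phi_2$ has frequencies in $\{|\omega|\le2\}$. By Cauchy-Schwarz in time, $P$ is bounded into $L^2(\{|v|\le R\})$, and \eqref{eq:avg} with $k=2$ holds without any restriction on frequencies.

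For $|z'-z|\le r$, the difference $Y(s):=\bar X(s,z')-\bar X(s,z)$ satisfies $|Y|+|\dot Y|\le1/k$. The function $\Phi_k(s,\cdot)$ is entire of exponential type, so we may expand it and integrate term by term:
\[
P\Phi_k(z')=\sum_{n\in\mathbb N^d}\frac1{n!}\int_0^{T_0}\partial^n\Phi_k(s,\bar X(s,z))\,Y(s)^n\,ds .
\]
Set $P_n(t,z):=\int_0^t\partial^n\Phi_k(s,\bar X(s,z))\,ds$. An integration by parts in time gives
\[
|P\Phi_k(z')|\le P^*(z):=\sum_n\frac{k^{-|n|}}{n!}\Big(|P_n(T_0,z)|+|n|\int_0^{T_0}|P_n(t,z)|\,dt\Big).
\]
Since $\|\partial^n\Phi_k\|_{L^2}\le k^{|n|}\|\Phi\|_{L^2}$, Lemma \ref{lem:avg} yields
\[
\int_{|v|\le R+1}(P^*)^2\,dz\le C\frac{\log k}k\|\Phi\|^2_{L^2}.
\]
We now average $|P\Phi_k(z')|^2\le P^*(z)^2$ over $z\in B_r(z')$ and integrate over $z'\in G_\eps$. Using \eqref{eq:thin} and $\min\{1,s\}\le s^\theta$,
\[
\int_{G_\eps}|P\Phi_k|^2\le\int P^*(z)^2\,\frac{|G_\eps\cap B_r(z)|}{|B_r|}\,dz\le C\big(\eps k^{1+2d\eta}\big)^\theta\,\frac{\log k}k\,\|\Phi\|_{L^2}^2 .
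\]
Choose $\eta$ with $\theta(1+2d\eta)<1$. The square roots are then summable over dyadic $k$, which proves \eqref{eq:trace}.

Finally, we return to reflected trajectories. Before its reflection, $Z$ is the free trajectory starting from $z$ at time $0$. After it, $Z$ is the free trajectory passing through $Z(T_0,z)$ at time $T_0$. Extending $\Phi$ by zero and recording $t_0$ in the notation,
\[
I[\Phi](z)\le(P^0|\Phi|)(z)+(P^{T_0}|\Phi|)(Z(T_0,z)).
\]
If $\alpha(z)\le\eps$, we are in case (i). Either the two free trajectories coincide with $Z$, or both have $\beta=u^2=\alpha(z)$ at the reflection time. Hence $z\in G_\eps^0$ and $Z(T_0,z)\in G_\eps^{T_0}$. Since $f(0),f(T_0)\le\Lambda$, we obtain for every $\theta'<1$
\[
\int_{\alpha\le\eps}f(0)\,dz\le C\eps,\qquad\int_{\alpha\le\eps}I[\Phi]^2f(0)\,dz\le C\eps^{\theta'}\|\Phi\|_{L^2}^2 .
\]
Take $\theta'>\theta$ and sum over the sets $\{\eps/2<\alpha\le\eps\}$ with $\eps=2^{-j}\eps_0$. On $\{\alpha>\eps_0\}$ it suffices to use Cauchy-Schwarz in time and the bound on $\rho$.
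\end{proof}

\begin{remark}
The absorption argument below needs \eqref{eq:weight} with $\theta=1/2$. The averaging lemma of DiPerna and Lions \cite{DL}, which treats the force as a source term, gains a quarter of a derivative. In the proof above it would give only $\theta<1/2$.
\end{remark}

\section{Stability estimates in the presence of a wall}

\subsection{The kinetic distance across a reflection}
Let $f_1,f_2$ be as in Theorem \ref{thm:stab}. We denote by $E_i,U_i,\rho_i,Z_i,\alpha_i,I_i$ the associated objects, with common constants $L$ and $T_0$. Fix $0<\delta\le1/2$ and $\lambda:=\sqrt{L|\log\delta|}$. For a pair of trajectories $Z_i(t)=Z_i(t,z_i)$, set $\alpha:=\max\{\alpha_1(z_1),\alpha_2(z_2)\}$ and
\begin{gather*}
F(t):=|E_1-E_2|(t,X_1(t))+|E_1-E_2|(t,X_2(t))+\lambda^2\delta,\\
B(t):=e^{\lambda t}\Big(\lambda|z_1-z_2|+\int_0^te^{-\lambda s}F(s)\,ds\Big).
\end{gather*}

\begin{lemma}\label{lem:compare}
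For $0\le t\le T_0$, with $C$ independent of $\delta$,
\[
\lambda|X_1(t)-X_2(t)|+\dd(Z_1(t),Z_2(t))\le C\alpha^{-1/2}B(t).
\]
\end{lemma}

\begin{proof}
Note that $\alpha\le C$. Let $t_i$ be the reflection times, with $t_i=\infty$ if there is no reflection. Let $u_i$ be the normal speeds and $\nu_i$ the normals at these times. By symmetry we assume $t_1\le t_2$. The jumps of $V_1-V_2$ are collected in
\[
J(s):=2u_1\nu_1\one_{s\ge t_1}-2u_2\nu_2\one_{s\ge t_2}.
\]
The function $N:=\lambda|X_1-X_2|+|V_1-V_2-J|$ is Lipschitz. By \eqref{eq:LL} it satisfies $\dot N\le\lambda N+\lambda|J|+F$, whence
\begin{equation}\label{eq:N}
N(t)\le B(t)+\lambda\int_0^te^{\lambda(t-s)}|J(s)|\,ds .
\end{equation}
This settles the case $t<t_1$, so let $t\ge t_1$. The same computation, for the free trajectory $\bar Z_1$ starting from $z_1$, gives
\begin{equation}\label{eq:ghost}
\lambda|\bar X_1(s)-X_2(s)|+|\bar V_1(s)-V_2(s)|\le B(s)\qquad\text{for }s<t_2 .
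\end{equation}
Let $C_0$ bound both $u_1$ and the second derivative of $\xi(\bar X_1)$, and define
\[
\tau:=\frac{u_1}{C_0\lambda}\le\frac1\lambda,\qquad s_*:=\min\{t,\,t_2,\,t_1+\tau\},\qquad b:=B(s_*).
\]
Taylor's formula gives $\xi(\bar X_1(s_*))\le-u_1(s_*-t_1)/2$, whereas $\xi(X_2(s_*))\ge0$. Also, $\beta$ is Lipschitz and $\beta(Z_1(t_1-))=u_1^2$. Using \eqref{eq:ghost} at times $s_*-$ and $t_1-$, we find
\begin{equation}\label{eq:two}
\lambda u_1(s_*-t_1)\le C_1b,\qquad\alpha\le u_1^2+Cb .
\end{equation}

First, suppose that $u_1^2\le C_0C_1b$. Then $\alpha\le Cb$, and \eqref{eq:alphau} gives, at all times,
\[
|J|\le C\sqrt\alpha\le Cb\,\alpha^{-1/2}.
\]

Second, suppose that $u_1^2>C_0C_1b$. By \eqref{eq:two} we have $s_*-t_1<\tau$, so $s_*=\min\{t,t_2\}$. We also have $\alpha\le Cu_1^2$, and therefore
\[
s_*-t_1\le Cb\,\alpha^{-1/2},\qquad\lambda\int_{t_1}^{s_*}|J|\,ds\le2C_1b .
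\]
Together with \eqref{eq:ghost}, the first of these bounds gives
\begin{equation}\label{eq:impact}
|Z_1(t_1-)-Z_2(s_*-)|\le C(s_*-t_1)+b\le Cb\,\alpha^{-1/2}.
\end{equation}
If $t_2\le t$, then $s_*=t_2$. The vector $u_i\nu_i$ is the value at $Z_i(t_i-)$ of the Lipschitz map $-(v\cdot\nu)\nu$, so $|J|\le Cb\,\alpha^{-1/2}$ on $[t_2,t]$. If instead $t<t_2$, then $s_*=t$. Choosing $y=X_1(t_1)$ in the definition of $\dd$, we get from \eqref{eq:impact}
\begin{equation}\label{eq:across}
\dd(Z_1(t),Z_2(t))\le Cb\,\alpha^{-1/2}.
\end{equation}

In all cases, the last term in \eqref{eq:N} is at most $Ce^{\lambda(t-t_1)}b\,\alpha^{-1/2}$. Since $\lambda(s_*-t_1)\le1$ and $e^{-\lambda s}B(s)$ is nondecreasing, $e^{\lambda(t-t_1)}b\le eB(t)$. Hence $N(t)\le C\alpha^{-1/2}B(t)$. The bound on $\dd$ follows from $|V_1-V_2|\le N+|J|$, except in the last subcase, where it is \eqref{eq:across}.
\end{proof}

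\subsection{Proof of stability and uniqueness}
As in \cite{Loeper,IJ}, we estimate the difference of the fields by duality. In place of displacement interpolation we use the pointwise inequality
\begin{equation}\label{eq:maximal}
|w(x)-w(y)|\le C|x-y|\big(M|\nabla w|(x)+M|\nabla w|(y)\big),
\end{equation}
valid for Lipschitz functions on $\X$, where $M$ is the Hardy-Littlewood maximal operator (see \cite{Hajlasz}, and \cite{CDL} for its use with flows). It keeps every quantity on the actual trajectories, where Proposition \ref{prop:weight} applies.

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Let $\pi_0$ be an optimal coupling for $W_q(f_1(0),f_2(0))$, and write $\|\cdot\|_r$ for the norm of $L^r(\pi_0)$. Set
\[
\mathcal E:=e^{-\lambda t}(E_1-E_2),\qquad D:=\|\mathcal E\|_{L^2((0,T_0)\times\Omega)}<\infty .
\]
Then $B(t)\le e^{\lambda t}(S_0+S_1)$, where
\[
S_0:=\lambda\big(|z_1-z_2|+\delta\big),\qquad S_1:=I_1[\mathcal E](z_1)+I_2[\mathcal E](z_2).
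\]

Let $w:=U_1(t)-U_2(t)$. By reflection, cut-off and Poincar\'e's inequality, $w$ extends to a Lipschitz function on $\X$ with $\|\nabla w\|_{L^2(\X)}\le C\|\nabla w\|_{L^2(\Omega)}$. Thus $\Psi:=e^{-\lambda t}M|\nabla w|$ satisfies $\|\Psi\|_{L^2((0,T_0)\times\X)}\le CD$. Since $w$ has homogeneous boundary data, Lemma \ref{lem:flow} gives
\[
\|E_1(t)-E_2(t)\|^2_{L^2(\Omega)}=\sigma\int_\Omega w\,(\rho_1-\rho_2)\,dx=\sigma\int\big(w(X_1(t))-w(X_2(t))\big)\,d\pi_0 .
\]
We apply \eqref{eq:maximal} and Lemma \ref{lem:compare}, multiply by $e^{-2\lambda t}$ and integrate in time. With $H:=I_1[\Psi](z_1)+I_2[\Psi](z_2)$, this yields
\begin{equation}\label{eq:loop}
D^2\le\frac C\lambda\int\alpha^{-1/2}(S_0+S_1)\,H\,d\pi_0 .
\end{equation}
Because $\alpha\ge\alpha_i$ for both indices, Proposition \ref{prop:weight} gives, for every $0<\theta<1$,
\begin{equation}\label{eq:bounds}
\|\alpha^{-\theta}\|_1\le C,\qquad\|\alpha^{-\theta/2}S_1\|_2+\|\alpha^{-\theta/2}H\|_2\le CD .
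\end{equation}
The choice $\theta=1/2$ shows that $\int\alpha^{-1/2}S_1H\,d\pi_0\le CD^2$. For $1\le r<2$, we write $\alpha^{-1/2}=\alpha^{-(1-\theta)/2}\alpha^{-\theta/2}$ with $\theta$ close to $1$. H\"older's inequality and \eqref{eq:bounds} then give
\begin{equation}\label{eq:subtwo}
\|\alpha^{-1/2}\|_r\le C,\qquad\|\alpha^{-1/2}S_1\|_r+\|\alpha^{-1/2}H\|_r\le CD .
\end{equation}
We have $\|S_0\|_q\le2\lambda\delta$, and the conjugate exponent of $q$ is smaller than $2$. So \eqref{eq:loop} becomes
\[
D^2\le\frac C\lambda D^2+C\delta D .
\]
If $\delta_0$ is small, then $\lambda\ge2C$ and $D\le C\delta$.

Define $r$ by $1/r=1/p-1/q$. By assumption $r<2$ and $p<2$. The pushforward of $\pi_0$ by $(Z_1(t),Z_2(t))$ couples $f_1(t)$ and $f_2(t)$, so Lemma \ref{lem:compare} and \eqref{eq:subtwo} give
\[
\tW_p(f_1(t),f_2(t))\le Ce^{\lambda t}\big(\|\alpha^{-1/2}\|_r\|S_0\|_q+\|\alpha^{-1/2}S_1\|_p\big)\le C\lambda\delta e^{\lambda t}.
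\]
This is \eqref{eq:stab}.

To prove \eqref{eq:holder}, note that $\dd(z,z')=|z-z'|$ unless $\dist(x,\partial\Omega)\le\dd(z,z')$. For any coupling $\pi$ and any $s>0$, the latter event has mass at most $Cs+s^{-1}\int\dd\,d\pi$, because the densities are bounded. The supports are bounded too, so optimizing in $s$ gives
\begin{equation}\label{eq:WW}
W_1(f_1(t),f_2(t))\le C\,\tW_1(f_1(t),f_2(t))^{1/2}.
\end{equation}
We also have $W_3\le CW_1^{1/3}$, and the right-hand side of \eqref{eq:stab} is at most $C\delta^{3/4}$. Taking $p=1$ and $q=3$, we obtain
\[
W_1(f_1(t),f_2(t))\le C\,W_1(f_1(0),f_2(0))^{1/8},\qquad t\le T_0 .
\]
When the initial distance is not small this holds trivially. Iterating $T/T_0$ times proves \eqref{eq:holder}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniq}]
Let $f_1$ be diffractive, and let $f_2$ be a bounded solution with the same datum. By weak continuity there is a largest $t_*\le T$ such that $f_1=f_2$ on $[0,t_*]$. Suppose that $t_*<T$. At time $t_*$ the two solutions have the same support and the same field, so both satisfy \eqref{eq:H} at that time for some $\Lambda$. We apply \eqref{eq:stab} on $[t_*,T]$ and let $\delta\to0$. By \eqref{eq:WW}, the solutions agree for some time after $t_*$, a contradiction.
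\end{proof}

\subsection{Optimality of the exponents}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Here $\bar\rho=0$, and Theorem \ref{thm:global}, proved independently in the next section, applies. By uniqueness, data that do not depend on $x_1,\dots,x_{d-1}$ give solutions with the same property. Their field is $E=(\frac12-\int_0^{x_d}\rho)\,e_d$, so $|E|\le1/2$.

Fix such a bounded probability density $\bar f$, supported in $\{|x_d-\frac14|\le\frac1{16},\ |v|\le1\}$. Let $g_1$ be the indicator function of
\[
\big\{|v|\le1,\quad-t/4\le v_d\le-t/8,\quad\eps\le x_d-v_d^2\le2\eps\big\},
\]
and let $g_2$ be its translate by $-3\eps$ in $x_d$. Their common mass $\mu$ is comparable to $t\eps$. Set $f_i(0):=(1-\mu)\bar f+g_i$. Then $W_q(f_1(0),f_2(0))\le3\eps\mu^{1/q}$. The formula for $E$ shows that \eqref{eq:size} and \eqref{eq:H} hold uniformly.

Up to time $t$, the particles of $\bar f$ stay in $\{x_d\ge1/8\}$ and those of $g_i$ in $\{x_d\le1/16\}$. The latter feel the force $1/2+O(\mu)$. The quantity $x_d-v_d^2$, which is unchanged by reflections, therefore varies by less than $\eps/2$ along their trajectories. It follows that the particles of $g_1$ never reach the wall. Those of $g_2$ keep $v_d^2\ge\eps/2$. They are thus reflected exactly once before time $t$, and the reflection increases $v_d$ by at least $\sqrt{2\eps}$. At time $t$ both groups lie in $\{x_d\ge ct^2\}$, and their mean values of $v_d$ differ by at least $\sqrt{2\eps}-C\eps\ge\sqrt\eps$.

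Let $\varphi:=v_d\,\chi(x_d)$, where $\chi\in C_c^\infty((0,1/8))$ equals $1$ on $[ct^2,1/16]$. On the supports, $|\varphi(z)-\varphi(z')|\le C_t\,\dd(z,z')$. For any coupling of $f_1(t)$ and $f_2(t)$, this difference vanishes outside a set of mass $2\mu$. H\"older's inequality gives
\[
\mu\sqrt\eps\le C_t\,(2\mu)^{1-1/p}\,\tW_p(f_1(t),f_2(t)),
\]
which is the required lower bound.
\end{proof}

\section{Global solutions outside convex obstacles}

In view of Theorem \ref{thm:uniq}, it remains to construct a diffractive solution. We adapt two classical tools: the velocity lemma of \cite{Guo,HV,CI}, and the bound on velocities of Pfaffelmoser \cite{Pfaff} and Schaeffer \cite{Schaeffer}, which was carried over to convex domains in \cite{HV,CI}.

\begin{proof}[Proof of Theorem \ref{thm:global}]
\emph{Step 1: local existence.} Let $Q_0$ bound the velocities in $\supp f_0$, and let $\tau\le1$. Let $\mathcal K$ be the set of curves of probability densities on $\Omega$, defined on $[0,\tau]$ and starting from $\int f_0\,dv$, that are
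\begin{itemize}
\item bounded by $\|f_0\|_\infty|\{|v|\le Q_0+1\}|$,
\item supported within distance $Q_0+1$ of the initial support,
\item $(Q_0+1)$-Lipschitz in time for $W_1$.
\end{itemize}
This set is convex, and compact for uniform convergence in $W_1$. By \eqref{eq:green}, and the uniform decay of the fields at infinity if $\Omega$ is unbounded, the field $E[\rho]$ is admissible and depends continuously on $\rho\in\mathcal K$ in the uniform norm. Choose $\tau$, depending on $f_0$ only through $\|f_0\|_\infty$ and $Q_0$, so that $\tau\|E[\rho]\|_\infty\le1$. Speeds then stay below $Q_0+1$.

Fix $\rho\in\mathcal K$. On $\Gamma_+$ we have $\kappa\ge E\cdot\nu>0$; in case (D) this follows from Hopf's lemma. Near $\Gamma_-$, extend $h$ smoothly and set
\[
\tilde\kappa:=v\cdot\nabla^2\xi\,v+h,\qquad\tilde\beta:=\tfrac12(v\cdot\nu)^2-\tilde\kappa\,\xi .
\]
In a thin collar of $\Gamma_-$ we have $\tilde\kappa\le-c$, so $\tilde\beta$ is comparable to $\beta$. It is unchanged by reflections. Since $|\kappa-\tilde\kappa|=|E\cdot\nu-h|\le C\sqrt\xi$, between reflections
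\[
\Big|\frac{d\tilde\beta}{dt}\Big|=\Big|(v\cdot\nu)(\kappa-\tilde\kappa)-\xi\,\frac{d\tilde\kappa}{dt}\Big|\le C\tilde\beta .
\]
Hence trajectories from $\supp f_0$ stay, as long as they are defined, in a fixed compact set with no grazing point over $\Gamma_-$. On that set \eqref{eq:H} holds at all times, for some $\Lambda$. Finitely many applications of Lemma \ref{lem:flow} now solve the linear problem on $[0,\tau]$.

The density of this solution belongs to $\mathcal K$. It depends continuously on $\rho$, because \eqref{eq:weak} passes to weak-$*$ limits and the linear problem has only one solution. Schauder's theorem gives a bounded solution of \eqref{eq:VP} on $[0,\tau]$. It is diffractive, and $f(\tau)$ satisfies the same assumptions as $f_0$. The solution can therefore be continued as long as
\[
Q(t):=2+\sup\{|v|:\ (x,v)\in\supp f(s),\ s\le t\}
\]
stays bounded. If $d=2$, then $\|E\|_\infty\le C+C\|\rho\|_\infty^{1/2}\le CQ$, and Gr\"onwall's lemma concludes the proof.

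\emph{Step 2: preliminary bounds for $d=3$.} From now on constants depend only on $\Omega$, $h$ and $f_0$. The energy
\[
\frac12\int|v|^2f+\int U_0\rho+\frac\sigma2\iint G(x,y)\rho(x)\rho(y)
\]
is conserved. Indeed, one tests \eqref{eq:weak} on $[s,t]$ with $\frac12(|v|^2+U(s)+U(t))$ and uses the continuity of $E$. The potential terms are bounded by $C+C\|\rho\|_{6/5}^2\le C+C(\int|v|^2f)^{1/2}$. So the kinetic energy and $\|\rho\|_{5/3}$ are bounded for either sign of $\sigma$. By interpolation,
\begin{equation}\label{eq:interp}
\int\frac{\tilde\rho(y)}{|x-y|^2}\,dy\le C\|\tilde\rho\|_\infty^{4/9}\quad\text{if }0\le\tilde\rho\le\rho,\qquad\text{and}\qquad\|E\|_\infty\le CQ^{4/3}.
\end{equation}

Fix $t$, write $Q=Q(t)$, and let $\mathcal J\subset[0,t]$ be an interval of length at most $\Delta:=Q^{-3/2}$. Set $Q_1:=C_2Q^{1/2}$ with $C_2$ large. We claim that, for almost every trajectory, $\mathcal J$ splits into at most two intervals on each of which $V$ oscillates by at most $Q_1/8$. With at most one reflection this follows from \eqref{eq:interp}. With two or more, $V\cdot\nu(X)$ vanishes at some time, by Rolle's theorem. The map \eqref{eq:Theta} is $CQ^2$-Lipschitz along the trajectory, so $V$ then oscillates by at most $CQ^2\Delta=CQ^{1/2}$ on all of $\mathcal J$. In either case the speed $|V|$ varies by at most $Q_1/8$ on $\mathcal J$.

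\emph{Step 3: bound on the velocities.} Fix a trajectory $(X_*,V_*)$. We split
\[
\int_{\mathcal J}\iint\frac{f(s,x,v)}{|x-X_*(s)|^2}\,dx\,dv\,ds
\]
into three regions, using the radius $\ell(s,v):=Q^{3/4}|v|^{-2}|v-V_*(s)|^{-1}$.

The first region is $\min\{|v|,|v-V_*|\}\le Q_1$. By \eqref{eq:interp} it contributes at most $C\Delta Q_1^{4/3}\le C\Delta Q^{2/3}$.

The second consists of the remaining points with $|x-X_*|\le\ell$. There $Q_1\le|v|,|v-V_*|\le2Q$. Integrating first in $x$ and using $|v|^{-2}|v-V_*|^{-1}\le|v|^{-3}+|v-V_*|^{-3}$, we bound its contribution by $C\Delta Q^{3/4}\log Q$.

On the third region, which is the rest, we integrate along trajectories $(X,V)$. By Step 2, $\mathcal J$ splits into at most three intervals on which both $V$ and $V_*$ oscillate by at most $Q_1/8$. Suppose that the trajectory lies in the third region at a time $s_0$ of one such interval. Put $v_0:=V(s_0)$, $w_0:=v_0-V_*(s_0)$ and $\ell_0:=\ell(s_0,v_0)$. On that interval $\ell(s,V(s))\ge c\ell_0$, and $(X-X_*)\cdot w_0/|w_0|$ increases at rate at least $|w_0|/2$. The time integral is thus at most
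\[
\frac2{|w_0|}\int_\R\frac{dy}{\max\{c\ell_0,|y|\}^2}\le\frac C{\ell_0|w_0|}\le CQ^{-3/4}|V(\inf\mathcal J)|^2 .
\]
On the torus we sum this over the boundedly many lifts that can realize the distance during $\mathcal J$. Integrating against $f_0$ and using the energy bound, the third region contributes at most $CQ^{-3/4}=C\Delta Q^{3/4}$.

By \eqref{eq:green}, the speed $|V_*|$ changes by at most $C\Delta Q^{3/4}\log Q$ on $\mathcal J$. Covering $[0,t]$ by at most $1+t/\Delta$ such intervals, we get
\[
Q(t)\le Q(0)+C(1+t)\,Q(t)^{3/4}\log Q(t).
\]
Hence $Q$ is bounded on bounded time intervals and the solution is global. It is unique by Theorem \ref{thm:uniq}.
\end{proof}

\begin{remark}
Step 1 also gives local existence for any $\Omega$, $d$ and $h$ as in the introduction, if $f_0$ satisfies \eqref{eq:size} and \eqref{eq:H} at $t=0$. Indeed, the fields $E[\rho]$, $\rho\in\mathcal K$, are equicontinuous and agree at $t=0$, so Lemma \ref{lem:flow} provides a common $T_0$. Theorem \ref{thm:uniq} then applies until the support reaches a grazing point with $\kappa\le0$. For strictly curved convex obstacles with $E\cdot\nu=0$, this means until it contains a particle at rest on the wall. We make no claim beyond that time.
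\end{remark}

\end{document}
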